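\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}[1]{\langle #1\rangle}
\newcommand{\eop}{\hfill\rule{4pt}{8pt}\medskip}

\begin{document}

\title{Optimal Tracking Errors for Leader-Following Control of Multi-Agent Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how accurately a network of linear agents can follow a leader when the inputs are bounded, the agents are disturbed, and only noisy relative outputs are available. The topology is directed and switching, and there is no communication channel. It is proved that every causal protocol has a worst-case error of order at least $\Delta\theta^p$. Here $\Delta$ is the disturbance bound, $p$ is the size of the largest Jordan block on the imaginary axis, and $\theta$ is the flooding time of the network, with a latency per hop set by the noise and input bounds. A distributed observer whose messages are carried by the agents' own motion attains this order, up to a logarithmic factor in the latency and under a logarithmic dwell-time condition. On a fixed graph no logarithm is needed. For $p$th-order integrators on an undirected graph of depth $D$, with noise bound $\varepsilon$ and input bound $U$, the optimal error is of exact order $\varepsilon D+\varepsilon D^p\Delta/U$. Finally, an example shows that Laplacian feedback can be exponentially worse.
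\end{abstract}

\section{Introduction}

Leader-following under a changing topology is a basic problem of multi-agent control (Jadbabaie, Lin, \& Morse, 2003). Hong, Chen, and Bushnell (2008) designed distributed observers for double integrators that measure only relative positions. They proved convergence over switching undirected graphs and showed that the tracking error stays bounded under bounded disturbances. The convergence theory has since been carried much further. It covers directed graphs when controller states are exchanged (Scardovi \& Sepulchre, 2009), and jointly connected undirected graphs with marginally stable agents (Su \& Huang, 2012) or even unstable ones (Chen, Liu, \& Huang, 2026). Communicating observers are available for very general graph sequences (Mitra, Richards, Bagchi, \& Sundaram, 2022) and for leaders with unknown inputs (Aldana-L\'opez, G\'omez-Guti\'errez, Usai, \& Haimovich, 2025).

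Much less is known about the size of the error in a large network. An estimate for one controller does not say what the best controller can do, and the classical limitations concern linear feedback on strings and lattices (Seiler, Pant, \& Hedrick, 2004; Middleton \& Braslavsky, 2010; Bamieh, Jovanovi\'c, Mitra, \& Patterson, 2012). The closest result for nonlinear feedback is due to Farnam and Sarlette (2020). They showed that spacing errors grow at least linearly along a string of identical sampled-data controllers with a fixed sampling step. They gave no matching design, and conjectured that string instability persists for reasonable controllers in continuous time.

The aim of this work is to find the order of the smallest achievable error, over all causal protocols, for general linear agents and directed switching graphs. Theorem~\ref{thm1} shows that bounded inputs and noisy sensors together limit the speed of information, and turns this into a lower bound for every follower on every graph. Theorem~\ref{thm2} gives one protocol that attains a bound of the same form at all followers, from arbitrary initial states. Its input bound does not depend on the network. For $n$ followers that are jointly connected over windows of length $T$, the resulting order is $(nT)^p$, under the dwell-time condition of Corollary~\ref{cor1}. Theorem~\ref{thm3} treats fixed graphs and, for integrator chains, gives the trade-off among actuation, noise, disturbance and depth.

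Several ingredients are borrowed. A finite propagation speed is also the basis of Farnam and Sarlette's argument; there it is imposed by sampling, while here it is derived. Signaling through the plant goes back to Witsenhausen (1968) and Kobayashi, Hanafusa, and Yoshikawa (1978), and was used for robots by Dieudonn\'e, Dolev, Petit, and Segal (2009). Selecting the freshest estimate is the idea of Mitra et al.\ (2022). The term $\varepsilon D$ comes from the shifting argument of clock synchronization (Lundelius \& Lynch, 1984). Weighted dilations, modulo coding and serial addition are standard tools.

\section{Preliminaries}

Consider a leader, labelled $0$, and $n$ followers with dynamics
\begin{equation}\label{agent}
\dot x_i=Ax_i+B(u_i+d_i),\qquad y_i=Cx_i,\qquad i=0,\dots,n .
\end{equation}
The inputs satisfy $u_0=0$ and $|u_i|\le U$. The disturbances are measurable with $|d_i|\le\Delta$, where $\Delta>0$. A leader input known to all agents can be added to every $u_i$, and then cancels from the errors.

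Throughout, $(A,B)$ is stabilizable, $(C,A)$ is detectable, and $A$ has no eigenvalue with positive real part. These are the usual conditions for global stabilization by bounded feedback (Sussmann, Sontag, \& Yang, 1994). It is assumed that $A$ has an eigenvalue on the imaginary axis, and $p$ denotes the largest size of a Jordan block for such an eigenvalue. The main special case is the \emph{integrator chain} $y_i^{(p)}=u_i+d_i$ with scalar $y_i$.

The topology is a piecewise constant, right-continuous directed graph $\G(t)$ with dwell time $\tau>0$. No edge enters the leader. While $(j,i)\in\G(t)$, follower $i$ measures
\begin{equation}\label{meas}
m_{ij}(t)=y_j(t)-y_i(t)+e_{ij}(t),\qquad |e_{ij}(t)|\le\varepsilon .
\end{equation}
It can keep track of a neighbor as long as the edge lasts. The followers share a clock and have no other information.

A \emph{protocol} assigns to each follower a deterministic causal map from its measurements to its input. Protocols may be nonlinear, time-varying, and different for different followers. They are only required to be well posed: every solution on a finite interval can be continued to $[0,\infty)$, also when some followers are fed prescribed signals for a while in place of their measurements. The \emph{tracking error} of follower $i$ is
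$$
\E_i=\sup\ \limsup_{t\to\infty}|x_i(t)-x_0(t)|,
$$
where the supremum is over all initial states, disturbances and noises. For integrator chains, $|y_i-y_0|$ is used in place of $|x_i-x_0|$. Set $\E=\max_i\E_i$, and let $\E^*$ be the infimum of $\E$ over all protocols for the given graph.

Fix a latency $\eta\ge0$ and a starting time $s$. A \emph{timed path} to $i$ consists of agents $0=i_0,\dots,i_r=i$ and times $s=s_0,\dots,s_r$ such that
$$
s_l\ge s_{l-1}+\eta,\qquad (i_{l-1},i_l)\in\G(s_l),\qquad l=1,\dots,r .
$$
Let $t_i(s;\eta)$ be the earliest possible $s_r$, or $\infty$ if there is no such path, and put $t_0(s;\eta)=s$. The \emph{flooding time} of follower $i$ is
$$
\theta_i(\eta)=\limsup_{s\to\infty}\,\big(t_i(s;\eta)-s\big).
$$
On a fixed graph, $\theta_i(\eta)=\delta_i\eta$, where $\delta_i$ is the directed distance from the leader to $i$. The \emph{depth} of the graph is $D=\max_i\delta_i$.

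Two lemmas are needed for the upper bounds. Fix a period $h>0$ and put $\sigma=\Delta+\varepsilon$. The symbol $\|\cdot\|$ denotes the maximum norm. Let $N$ be a block diagonal $\nu\times\nu$ matrix in which a block of size $q\le p$ has superdiagonal $1,2,\dots,q-1$ and zeros elsewhere. Then $e^N$ has integer entries, since they are binomial coefficients.

\begin{lemma}\label{lem1}
There are such a matrix $N$ and a constant $\kappa$, depending only on $(A,B,C,h)$, and vectors $z_i(k)\in R^\nu$, linear in $x_i(kh)-x_0(kh)$, with the following properties. In each period $[kh,(k+1)h)$, follower $i$ can choose a vector $v_i(k)$ and a bit, and apply an input with $|u_i|\le\kappa\sigma(1+\|v_i(k)\|)$, so that:
\begin{enumerate}
\item[(a)] $z_i(k+1)=e^Nz_i(k)+v_i(k)+w_i(k)$, with $\|w_i(k)\|\le\Delta/\sigma\le1$.
\item[(b)] For each $j$ that it sees throughout the period, it learns $z_j(k)-z_i(k)$ with error at most $1$. It also learns whether $j$ is the leader and, if not, the bit of $j$.
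\item[(c)] If $\|v_i(k)\|\le V$ for all $k$, then
$$
\limsup_{t\to\infty}|x_i(t)-x_0(t)|\le\kappa\sigma\Big(1+V+\limsup_{k\to\infty}\|z_i(k)\|\Big).
$$
\end{enumerate}
\end{lemma}

\noindent Proof:\ Let $\Pi$ be a surjective matrix whose kernel is the stable subspace of $A$. Write $\Pi A=A_c\Pi$ and $\xi_i=\Pi x_i$. Divide the period into four quarters, and let all followers apply $u_i=0$ in the first and the third.

Set $W=\int_0^{h/4}e^{A^Tt}C^TCe^{At}dt$. Detectability gives $\ker W\subset\ker\Pi$, so $\Pi=\Pi W^\dagger W$. If the first or third quarter starts at $t'$, it follows that
$$
\Pi W^\dagger\int_0^{h/4}e^{A^Tt}C^Tm_{ij}(t'+t)\,dt=\xi_j(t')-\xi_i(t')+O(\sigma),
$$
whatever the size of the states.

The pair $(A_c,\Pi B)$ is controllable. Hence, during the second or fourth quarter, a follower can add any chosen vector to the value of $\xi_i$ at the end of that quarter. The input needed is bounded by a constant times the length of the vector. Fix a unit vector $f$ and a number $\beta>0$. Follower $i$ encodes its bit as $\chi_i=\pm1$, adds $\beta\sigma\chi_if$ in the second quarter, and cancels this by adding $-\beta\sigma\chi_ie^{A_ch/2}f$ in the fourth. The leader corresponds to $\chi_0=0$. With $\xi=\xi_j-\xi_i$,
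$$
\xi(kh+h/2)-e^{A_ch/2}\xi(kh)+\beta\sigma\chi_if=\beta\sigma\chi_jf+O(\sigma).
$$
Follower $i$ knows the left side up to $O(\sigma)$, and both error terms are independent of $\beta$. For a large fixed $\beta$ it therefore recovers $\chi_j\in\{-1,0,1\}$.

Write $A_ch=S+N_0$ with $S$ semisimple, $N_0$ nilpotent and $SN_0=N_0S$. The matrices $e^{Sk}$, $k\in\mathbb{Z}$, are bounded. Choose a real $P$ such that $N=PN_0P^{-1}$ has the required form, and define
$$
z_i(k)=\frac{1}{\kappa_0\sigma}Pe^{-Sk}\big(\xi_i(kh)-\xi_0(kh)\big).
$$
In the fourth quarter, follower $i$ also adds $\kappa_0\sigma e^{S(k+1)}P^{-1}v_i(k)$. A large fixed $\kappa_0$ gives (a) and (b). For (c), note that the stable component of $x_i-x_0$ is driven by inputs of size $O(\sigma(1+V))$. Within a period, the other component is $O(\sigma(1+V+\|z_i(k)\|))$. \eop

For an integrator chain, the substitution $t\to t/h$, $y\to y/h^p$ keeps $U$ and $\Delta$, and replaces $h$ by $1$ and $\varepsilon$ by $\varepsilon/h^p$. So in this case we take
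\begin{equation}\label{sigma}
\sigma=\Delta+\varepsilon/h^p .
\end{equation}
All constants then depend on $p$ only, $N$ is a single block, and the bound in (c) is multiplied by $h^p$.

Give the coordinates in a block of size $q$ the weights $q,q-1,\dots,1$, and let $\omega_l$ be the weight of coordinate $l$. Define
$$
\Lambda_a={\rm diag}(a^{\omega_l}),\qquad \g{z}=\max_l|z_l|^{1/\omega_l},\qquad c_0=\|e^N\|\ge1 .
$$
Then $\Lambda_a^{-1}N\Lambda_a=N/a$. Since $N$ has nonnegative entries, $\|\Lambda_a^{-1}e^{Nt}z\|\le c_0\|\Lambda_a^{-1}z\|$ for $0\le t\le a$. Consequently,
\begin{equation}\label{gauge}
\g{z+z'}\le\g{z}+\g{z'},\qquad \g{e^{Nt}z}\le c_0(\g{z}+t),\qquad \|z\|\le\max\{1,\g{z}\}^p .
\end{equation}
Moreover, let $a,M\ge1$, and let $\rho$ be a sum of at most $Ma$ terms $e^{Nt}w$ with $0\le t\le a$ and $\|w\|\le1$. Each $w$ has $\|\Lambda_a^{-1}w\|\le1/a$, so
\begin{equation}\label{sum}
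\|\Lambda_a^{-1}\rho\|\le Mc_0,\qquad \g{\rho}\le Mc_0a,\qquad \|\rho\|\le Mc_0a^p .
\end{equation}

The second lemma converts estimates into bounded feedback. The feedback does not need to know how accurate the estimates are.

\begin{lemma}\label{lem2}
Consider $z(k+1)=e^Nz(k)+v(k)+w(k)$ with $\|w(k)\|\le1$. There are a constant $c_1\ge1$, depending only on $N$, and a causal rule that computes $v$ from any sequence of estimates $\hat z$, such that $\|v(k)\|\le c_1$ always and, for every $a\ge0$,
$$
\limsup_{k\to\infty}\g{\hat z(k)-z(k)}\le a\quad\Longrightarrow\quad\limsup_{k\to\infty}\g{z(k)}\le c_1(1+a).
$$
\end{lemma}

\noindent Proof:\ Let the columns of $B_0$ be the unit vectors of weight $1$. The pair $(N,B_0)$ is controllable. So there is a continuous matrix function $\Gamma$ on $[0,1]$ such that $\phi(t)=\Gamma(t)\zeta$ steers $\dot{\bar z}=N\bar z+B_0\phi$ from $\zeta$ to $0$ in unit time.

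At a decision time $k$, the first being $0$, set
$$
\ell=\max\{1,\lceil\g{\hat z(k)}/(4c_0)\rceil\},\qquad \phi(t)=\Gamma(t/\ell)\Lambda_\ell^{-1}\hat z(k).
$$
Apply $v(k+m)=\int_0^1e^{N(1-t)}B_0\phi(m+t)\,dt$ for $0\le m<\ell$, and decide again at time $k+\ell$. Since $\|\Lambda_\ell^{-1}\hat z(k)\|\le(4c_0)^p$, the vectors $v$ are bounded by a constant.

By scaling, $\phi$ steers $\bar z$ from $\hat z(k)$ to $0$ in time $\ell$, with $\g{\bar z(t)}=O(\ell)$ on the way. Put $g=\g{\hat z(k)-z(k)}$. By (\ref{gauge}) and (\ref{sum}),
$$
\g{z(k+m)-\bar z(m)}\le c_0g+2c_0\ell,\qquad 0\le m\le\ell .
$$
Since $\ell\le1+(\g{z(k)}+g)/(4c_0)$, this gives
$$
\g{z(k+\ell)}\le\tfrac12\g{z(k)}+(c_0+\tfrac12)g+2c_0 .
$$
Thus $\g{z}$ is eventually $O(1+a)$ at the decision times. The same then holds for $\ell$, and hence for $\g{z}$ at all times. \eop

\section{Main Results}

We begin with the limitation. An agent with a bounded input needs a positive time to change its output by more than the sensor noise. Until then, its neighbors need not notice anything.

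\begin{theorem}\label{thm1}
Let $\eta\ge0$ satisfy
\begin{equation}\label{eta}
\max\{2U,\Delta\}\int_0^\eta\|Ce^{At}B\|_2\,dt\le\varepsilon .
\end{equation}
There is $c>0$, depending only on $(A,B)$, such that for every switching graph, every protocol and every follower $i$,
\begin{equation}\label{lower}
\E_i\ge c\,\Delta\,\theta_i(\eta)^p .
\end{equation}
This holds even if the protocol is designed with the whole graph signal known in advance. For integrator chains one may take $c=1/(2\,p!)$ and $\eta=(p!\,\varepsilon/\max\{2U,\Delta\})^{1/p}$.
\end{theorem}

\noindent Proof:\ First, for every $\theta>0$ an admissible disturbance can displace the leader by at least $2c\Delta\theta^p$ in time $\theta$. For a chain, take $d_0=\Delta$. In general, choose an eigenvalue $\lambda$ on the imaginary axis and a row vector $\psi$ with $\psi(A-\lambda I)^p=0$ and $\psi(A-\lambda I)^{p-1}\ne0$. Stabilizability gives $\psi(A-\lambda I)^{p-1}B\ne0$. So some entry of $\psi e^{At}B$ equals $e^{\lambda t}\pi(t)$, with $\pi$ a polynomial of degree exactly $p-1$. By rescaling and the equivalence of norms on polynomials, $\int_0^\theta|\pi|\,dt\ge c'\theta^p$ for a constant $c'>0$. The real or the imaginary part of $e^{\lambda t}\pi(t)$ has at least half of this $L^1$ norm. Matching its sign, in reversed time, with the corresponding entry of $d_0$ gives the displacement.

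Now fix $0<\theta<\theta_i(\eta)$. Call a closed-loop solution \emph{quiet} if all disturbances and noises vanish after some time. Take a quiet solution, called nominal. Choose $s$ after that time with $t_i(s;\eta)>s+\theta$; such $s$ can be taken arbitrarily large. Write $t_j=t_j(s;\eta)$ and $b_j=\min\{t_j,s+\theta\}$.

Construct a second solution that agrees with the nominal one up to time $s$. The leader receives the above disturbance on $[s,s+\theta]$, and there are no other disturbances after $s$. Each follower $l$ is fed its nominal measurements before $b_l$, and noise-free measurements from $b_l$ on. By causality, $x_l$ is nominal up to time $b_l$.

We check that the fed measurements have the form (\ref{meas}). Let $s\le t<b_l$ and $(j,l)\in\G(t)$. Then $t<t_j+\eta$, because otherwise $t_l\le t$. If $t\le b_j$, then $y_j(t)$ is nominal. If $t>b_j$, then $b_j=t_j$, so agent $j$ has been deviating for a time less than $\eta$. Its total input differs from the nominal one by at most $\max\{2U,\Delta\}$. By (\ref{eta}), $y_j(t)$ is within $\varepsilon$ of its nominal value. In both cases the nominal measurement is the true one plus an admissible noise.

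So the second solution is admissible and quiet. At time $s+\theta$ the two solutions have the same $x_i$, while their leader states differ by at least $2c\Delta\theta^p$. One of them has error at least $c\Delta\theta^p$ at that time. Take it as the new nominal solution and repeat the construction at a later starting time. With the starting times tending to infinity, these solutions converge to an admissible solution, since each finite interval is changed only finitely often. Its error is at least $c\Delta\theta^p$ at arbitrarily late times. Letting $\theta\uparrow\theta_i(\eta)$ proves (\ref{lower}). \eop

\begin{remark}
Only differences of states are measured, so the disturbance $d_0$ can be replaced by $-d_0$ acting on all followers. Thus (\ref{lower}) also holds when the leader's input is known exactly, as in Hong et al.\ (2008). Conversely, for fixed $h$ the proof of Lemma~\ref{lem1} allows a disturbance of size $\Delta$ in every state equation, so the upper bounds with $\sigma=\Delta+\varepsilon$ cover both disturbance channels of that paper.
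\end{remark}

Next, we construct a distributed observer that attains a bound of the same form. A contact between two agents carries only finitely many bits, whereas the initial errors may be arbitrarily large. For this reason the estimates are relayed modulo an integer $Q$, and a flag is used to resolve the ambiguity.

Choose a design parameter $L\ge2$ and set
$$
Q=2\lceil(30c_0c_1L)^p\rceil,\qquad F=K\lceil\log_2L\rceil,\qquad H=Fh,
$$
where $K$ is a large integer. Time is divided into \emph{frames} of $F$ periods. At the start of each frame, follower $i$ holds an estimate $\hat z_i$ of $z_i$, an age $\alpha_i$, and a flag that says whether it is \emph{anchored}. Initially $\hat z_i=0$, $\alpha_i=\infty$, and no follower is anchored. An agent is \emph{certified} if it is anchored and $\|\hat z_i\|<Q/2-1$. The leader, which is recognized by Lemma~\ref{lem1}(b), is treated as anchored and certified, with $\hat z_0=0$ and $\alpha_0=0$.

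During a frame, follower $j$ sends three items: $\hat z_j$ rounded to an integer vector and reduced modulo $Q$, its age, and whether it is certified. Finite ages will be shown not to exceed $2L$, so the message fits into $F$ bits for large $K$.

Suppose that $i$ sees $j$ throughout the frame. It lifts the received residue to $[-Q/2,Q/2)^\nu$ and subtracts its measurement of $z_j-z_i$ from the start of the frame. Call the result $\zeta_{ij}$. At the end of the frame, follower $i$ performs three steps, the first two on the values it held at the start.
\begin{enumerate}
\item If some such $j$ has $\alpha_j<\alpha_i$, take one of least age. Replace $\hat z_i$ by a point of $\zeta_{ij}+Q\mathbb{Z}^\nu$ nearest to $\hat z_i$, and replace $\alpha_i$ by $\alpha_j$.
\item If $i$ is not anchored and some such $j$ is certified, replace $\hat z_i$ by a point of $\hat z_i+Q\mathbb{Z}^\nu$ nearest to $\zeta_{ij}$. Follower $i$ is anchored from then on.
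\item Propagate $\hat z_i$ to the end of the frame by
\begin{equation}\label{prop}
\hat z_i(k+1)=e^N\hat z_i(k)+v_i(k),
\end{equation}
using the inputs actually applied, and add $F$ to $\alpha_i$.
\end{enumerate}
Within a frame, the estimate held at its start is propagated by (\ref{prop}). It is fed to the rule of Lemma~\ref{lem2}, which produces $v_i$. All followers run the same protocol, and it uses neither $n$ nor any labels.

\begin{theorem}\label{thm2}
There is an integer $K$, depending only on $(A,B,C,h)$, with the following property. Let $U\ge K\sigma$. Consider any number of followers and any switching graph such that
\begin{equation}\label{cond}
\tau\ge2H,\qquad t_i(s;4H)\le s+Lh\quad\mbox{for all }i\mbox{ and }s\ge0 .
\end{equation}
Then the above protocol satisfies $|u_i|\le U$ and
\begin{equation}\label{upper}
\E_i\le K\sigma\,\theta_i(4H)^p,\qquad i=1,\dots,n .
\end{equation}
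For integrator chains, $\sigma$ is given by (\ref{sigma}) and $K$ depends on $p$ only.
\end{theorem}

\noindent Proof:\ The input bound follows from Lemmas~\ref{lem1} and~\ref{lem2}, whatever the estimates are. Write $\theta_i=\theta_i(4H)$, and note that $4H\le\theta_i\le Lh$.

\emph{Ages.} At a frame start $k$, call $(k-\alpha_i)h$ the stamp of agent $i$. Stamps never decrease, and the stamp of the leader is the current time. After a frame in which $i$ sees $j$ throughout, the stamp of $i$ is at least the stamp that $j$ had at its start.

Consider a timed path with latency $4H$. Since $\tau\ge2H$, its $l$th edge is present on an interval of length $2H$ containing $s_l$. It is therefore present throughout a frame contained in $[s_l-2H,s_l+2H]$. These frames come after $s$, in the order of the path, and do not overlap. Hence
\begin{equation}\label{stamp}
\mbox{the stamp of $i$ is at least $s$ at each frame start $kh\ge t_i(s;4H)+2H$.}
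\end{equation}
By (\ref{cond}), every finite age is at most $L+2F\le2L$. Also, $t_i(s;4H)\le s+\theta_i+H$ for large $s$. So eventually $\alpha_i\le\theta_i/h+3F$ at frame starts, and $\alpha_i+F\le2\theta_i/h$.

\emph{Estimates.} We claim that at every frame start with $\alpha_i<\infty$,
\begin{equation}\label{inv}
\hat z_i-z_i\in\rho_i+Q\mathbb{Z}^\nu ,
\end{equation}
where $\rho_i$ is a sum of at most $3\alpha_i$ terms $e^{Nt}w$ with $0\le t\le\alpha_i$ and $\|w\|\le1$. We also claim that an anchored agent has finite age and satisfies $\hat z_i-z_i=\rho_i$. Both claims hold for the leader with $\rho_0=0$.

Assume them at the start of a frame. By (\ref{sum}), all $\rho_j$ have norm at most $R=3c_0(2L)^p$, and the choice of $Q$ gives $2R+4<Q/2$. If $\alpha_j<\infty$, then $\zeta_{ij}-z_i$ is congruent modulo $Q$ to $\rho_j$ plus a rounding error and a measurement error. If $j$ is certified, the lifted residue is the rounded $\hat z_j$ itself, so this congruence is an equality.

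Step 1 therefore preserves (\ref{inv}), with two extra terms. If $i$ is anchored, its old estimate is within $R$ of $z_i$, and one point of $\zeta_{ij}+Q\mathbb{Z}^\nu$ is within $R+2$ of $z_i$. That point is the unique nearest one, so no multiple of $Q$ is introduced.

In Step 2 the age of $i$ is finite, because Step 1 has been carried out. Both $\zeta_{ij}$ and one point of $\hat z_i+Q\mathbb{Z}^\nu$ are within $R+2$ of $z_i$. That point is selected, and the multiple of $Q$ is removed.

Step 3 adds $F$ disturbance terms and maps $Q\mathbb{Z}^\nu$ into itself, since $e^N$ is an integer matrix. In all, at most $F+2\le3F$ terms are added while the age grows by $F$. This proves the claims.

\emph{Tracking.} Let follower $i$ become anchored at some time. The claims, the bound on the ages and (\ref{sum}) give $\g{\hat z_i-z_i}\le6c_0\theta_i/h$ at all large times, including those within frames. By Lemma~\ref{lem2},
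\begin{equation}\label{zi}
\limsup_{k\to\infty}\g{z_i(k)}\le7c_0c_1\theta_i/h .
\end{equation}
Hence $\limsup\|\hat z_i\|\le(13c_0c_1L)^p<Q/2-1$. So $i$ is certified at all late frame starts.

Let $\mathcal{S}$ consist of the leader and all followers that ever become anchored. After some time, all members of $\mathcal{S}$ are permanently certified. If some follower were outside $\mathcal{S}$, a timed path to it that starts later would contain an edge leaving $\mathcal{S}$. This edge is present throughout a frame, so Step 2 anchors its endpoint, a contradiction. Thus (\ref{zi}) holds for every follower, and Lemma~\ref{lem1}(c) yields (\ref{upper}). \eop

The prior bound $L$ affects (\ref{upper}) only through $\log L$, so it may be very conservative. For an integrator chain with $\varepsilon>0$, take $h=(\varepsilon/\Delta)^{1/p}$ and $U=2K\Delta$. Under (\ref{cond}), Theorems~\ref{thm1} and~\ref{thm2} place the optimal error of follower $i$ between constant multiples of
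$$
\Delta\,\theta_i(c'h)^p\qquad\mbox{and}\qquad\Delta\,\theta_i(c''h\log L)^p ,
$$
where $c'$ and $c''$ depend only on $p$.

In two important cases the different latencies do not affect the order. Call the graph \emph{jointly connected with window $T$} if its union over every interval $[t,t+T)$ contains a directed path from the leader to each follower.

\begin{corollary}\label{cor1}
Let $U\ge K\sigma$.
\begin{enumerate}
\item[(i)] Let $T\ge\max\{2\tau,h\}$, $L=2nT/h$ and $\tau\ge2H$. The protocol gives $\E\le K\sigma(2nT)^p$ on every graph with $n$ followers and dwell time $\tau$ that is jointly connected with window $T$. On one such graph, every protocol has $\E\ge c\Delta(nT/2)^p$.
\item[(ii)] Consider integrator chains with $\varepsilon=0$. On every switching graph for which $t_i(s;0)-s$ is bounded in $i$ and $s$, the infimum of $\E_i$ over all protocols lies between $\Delta\theta_i(0)^p/(2\,p!)$ and $K\Delta\theta_i(0)^p$.
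\end{enumerate}
\end{corollary}

\noindent Proof:\ (i) Until all followers are reached, a flood with latency $\eta$ reaches a new one in each time span $T+\eta$. Since $4H\le T$, we get $t_i(s;4H)\le s+2nT$, and Theorem~\ref{thm2} applies. For the lower bound, take the path $0,1,\dots,n$. Let its odd edges be present in the first half of each interval $[rT,(r+1)T)$ and its even edges in the second half. Then $\theta_n(0)\ge nT/2$, and Theorem~\ref{thm1} applies with $\eta=0$.

(ii) The lower bound is Theorem~\ref{thm1}. Suppose that $n\eta<\tau$. Given $s$, there is $s'\in[s,s+n\eta]$ such that $\G$ is constant on $[s',s'+n\eta]$. Any simple path in a constant graph is crossed in time $n\eta$. By induction over the intervals of constancy after $s'$,
$$
t_i(s;\eta)\le t_i(s';0)+n\eta .
$$
Thus $\theta_i(\eta)\le\theta_i(0)+2n\eta$, and the same inequality holds for the suprema over $s$. Now let $h\to0$, with $Lh$ a sufficiently large constant. Then $H\to0$, condition (\ref{cond}) holds, and $\sigma=\Delta$. The claim follows from (\ref{upper}). \eop

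Finally, consider a fixed graph. Here the digits of a message can be relayed before the message is complete, which removes the logarithm. For integrator chains, the dependence on the input bound can be determined as well.

\begin{theorem}\label{thm3}
Let $\G$ be a fixed directed graph of finite depth $D$, and let $\varepsilon>0$.
\begin{enumerate}
\item[(i)] There is $K$, depending only on $(A,B,C)$, such that for $U\ge K(\Delta+\varepsilon)$ and $\eta>0$ as in (\ref{eta}),
$$
c\,\Delta\,\eta^pD^p\le\E^*\le K(\Delta+\varepsilon)D^p .
$$
\item[(ii)] For integrator chains there is $K$, depending only on $p$, such that for all $U\ge K\Delta$,
$$
\frac{\Delta}{4U}\,\varepsilon D^p\le\E^*\le K\Big(\varepsilon D+\frac{\Delta}{U}\,\varepsilon D^p\Big).
$$
If the edges among the followers are undirected, then also $\E^*\ge\varepsilon D/2$, so the upper bound has the exact order.
\end{enumerate}
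The protocols use no information about $\G$ other than $D$.
\end{theorem}

\noindent Proof:\ The lower bounds involving $D^p$ are Theorem~\ref{thm1}, applied to a follower with $\delta_i=D$. If the edges among the followers are undirected, then $|\delta_i-\delta_j|\le1$ on every edge. Take a noise-free solution and add $\varepsilon\delta_i$ to each $y_i$. The noise $e_{ij}=\varepsilon(\delta_i-\delta_j)$ leaves all measurements unchanged, so this is another admissible solution. The errors of the deepest follower in the two solutions differ by $\varepsilon D$, which gives $\E^*\ge\varepsilon D/2$.

For the upper bounds, take $h=1$ and $\gamma=1$ in case (i). In case (ii), put $K_1=2\kappa(1+c_1)$, define $h$ by $\varepsilon/h^p=U/K_1$, and take $\gamma=\Delta/\sigma$. For $U\ge K_1\Delta$ we then have
\begin{equation}\label{par}
\kappa\sigma(1+c_1)\le U,\qquad \sigma h^p\le2\varepsilon,\qquad \gamma\le\min\{1,K_1\Delta/U\}.
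\end{equation}
In both cases $\|w_i\|\le\gamma$. Set
$$
a=\big\lceil K_0\max\{D,(D/\gamma)^{1/p}\}\big\rceil,\qquad b=\lceil\log_2(c_2a^p)\rceil .
$$
The constant $c_2$ is fixed below, independently of $K_0$. Then $K_0\ge2$ is taken so large that $\nu b\le a/2$, which gives $D+\nu b\le a$.

\emph{A tree.} During the first $D$ periods, a follower sends $0$ until it has a parent and $1$ afterwards. It chooses as parent the first neighbor that is the leader or sends $1$, breaking ties arbitrarily. Follower $i$ makes this choice at the end of period $\delta_i-1$. It thus learns $\delta_i$, and its parent $i'$ has $\delta_{i'}=\delta_i-1$.

\emph{Serial addition.} Round $r\ge1$ starts at $k_r=ra$. Follower $i$ rounds its measurement of $z_i(k_r)-z_{i'}(k_r)$ to an integer vector $\mu_i$. Define $M_0=0$ and $M_i=M_{i'}+\mu_i$. The sum telescopes, so
\begin{equation}\label{tel}
\|M_i-z_i(k_r)\|\le3D/2 .
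\end{equation}
List the $\nu b$ binary digits of $M_i$ modulo $2^b$ coordinate by coordinate, least significant first, and number them from $0$. Follower $i$ sends digit $l$ in period $k_r+\delta_i+l$. This is possible because it has received digits $0,\dots,l$ of its parent by then, and addition with carry needs no later digits. The transmission ends before $k_{r+1}$.

Follower $i$ then lifts its parent's residue to $[-2^{b-1},2^{b-1})^\nu$ and adds $\mu_i$. The result equals $M_i$ whenever $\|M_{i'}\|<2^{b-1}$.

\emph{Estimates.} Suppose that follower $i$ obtains $M_i$ correctly in all late rounds. We show that it can form estimates with
\begin{equation}\label{est}
\limsup_{k\to\infty}\g{(\hat z_i(k)-z_i(k))/\gamma}\le c_3a ,
\end{equation}
where $c_3$ depends only on $N$.

In case (i), it propagates the latest $M_i$ by (\ref{prop}), for at most $2a$ steps. Then (\ref{est}) follows from (\ref{gauge}), (\ref{sum}) and (\ref{tel}).

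In case (ii), for $k_{r+1}\le k<k_{r+2}$, it uses only the first coordinates of $M_i$ from rounds $r-p+1,\dots,r$. Put $\zeta=\Lambda_a^{-1}z_i(k_{r-p+1})/\gamma$. Subtract the known effect of $v_i$ from these $p$ numbers and divide by $\gamma a^p$. The results are
$$
\sum_{m=1}^p\zeta_m\,l^{m-1}+O(1),\qquad l=0,\dots,p-1 .
$$
Indeed, the disturbances contribute $O(1)$ by the scaling used in (\ref{sum}), and (\ref{tel}) contributes at most $3D/(2\gamma a^p)\le3/2$. Solving this Vandermonde system determines $\zeta$ up to $O(1)$. Propagation by (\ref{prop}) over at most $(p+1)a$ steps gives $\|\Lambda_a^{-1}(\hat z_i-z_i)\|=O(\gamma)$, which is (\ref{est}).

\emph{Tracking.} Every follower forms these estimates from the values it decodes, using zero until enough rounds have passed. It applies Lemma~\ref{lem2} to $z_i/\gamma$. Then $\|v_i\|\le c_1$ at all times, so the input bound holds. Under (\ref{est}),
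\begin{equation}\label{fin}
\limsup_{k\to\infty}\|z_i(k)\|\le\gamma\,(c_1(1+c_3)a)^p .
\end{equation}
By (\ref{tel}), $\|M_i\|<2^{b-1}$ in all late rounds, provided that $c_2$ is a large enough constant. The children of $i$ then decode correctly in all late rounds. Since $M_0=0$, induction on $\delta_i$ proves (\ref{fin}) for all followers.

Finally, $\gamma a^p=O(D+\gamma D^p)$. Lemma~\ref{lem1}(c) now gives (i) and, together with (\ref{par}), gives (ii). \eop

\begin{remark}
For double integrators on an undirected graph, with $U$ a fixed multiple of $\Delta$, the optimal error is of order $\varepsilon D^2$. The best possible order $\varepsilon D$ is reached exactly when $U$ is at least of order $\Delta D$. Also, dividing the lower bound by the length of a shortest path shows that some pair of neighbors has worst-case spacing error at least $\varepsilon D^{p-1}\Delta/(4U)$. For $p=2$ this is a continuous-time counterpart of the impossibility result of Farnam and Sarlette (2020). It covers non-identical nonlinear controllers with bounded inputs, noisy sensors and no communication.
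\end{remark}

As an example, consider integrator chains on the following fixed graph. Follower $i<n$ sees agents $i-1$ and $n$, and follower $n$ sees agent $n-1$. The depth is $n$, so Theorem~\ref{thm3} gives an error $O(\varepsilon n^p)$.

Now suppose that each follower uses only the Laplacian signal $\sum_jm_{ij}$, as the controller of Hong et al.\ (2008) does with unit weights. Adding $(2^n-2^{n-i})\varepsilon$ to each $y_i$ changes every such sum by exactly $-\varepsilon$. This change is hidden by the noise $e_{i,i-1}=\varepsilon$. Hence every protocol based on these sums, linear or not, has $\E\ge(2^n-1)\varepsilon/2$.

\section{Conclusions}

This paper identified the flooding time, raised to the size of the largest undamped Jordan block, as the quantity that governs the optimal leader-following error. The lower bound holds for all causal protocols. The upper bounds are attained with bounded inputs, from relative outputs alone, and from arbitrary initial states. The orders agree on fixed graphs, over jointly connected networks with a logarithmic dwell time, and on individual switching graphs for integrator chains with exact sensors.

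The result is not complete for noisy sensors on a general switching graph. There the two latencies differ by a factor of order $\log L$, and dwell times shorter than $2H$ are not covered by the upper bound. The protocols also need a common clock and a persistent signaling motion, and the constants have not been optimized. Whether the logarithm and the clock are necessary remains open.

\section*{References}
\begin{description}
\item Aldana-L\'opez, R., G\'omez-Guti\'errez, D., Usai, E., \& Haimovich, H. (2025). Exact leader estimation: a new approach for distributed differentiation, arXiv:2502.09529.

\item Bamieh, B., Jovanovi\'c, M., Mitra, P., \& Patterson, S. (2012). Coherence in large-scale networks: dimension-dependent limitations of local feedback, {\it IEEE Trans. Automatic Control}, 57(9), 2235-2249.

\item Chen, Y., Liu, T., \& Huang, J. (2026). Leader-following consensus over jointly connected switching networks is achievable for exponentially unstable linear systems, arXiv:2602.07975.

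\item Dieudonn\'e, Y., Dolev, S., Petit, F., \& Segal, M. (2009). Deaf, dumb, and chatting asynchronous robots, {\it Proc. of OPODIS 2009}.

\item Farnam, A., \& Sarlette, A. (2020). Towards a comprehensive impossibility result for string stability, {\it IEEE Trans. Automatic Control}, 65(4); arXiv:1804.04858.

\item Hong, Y., Chen, G., \& Bushnell, L. (2008). Distributed observers design for leader-following control of multi-agent networks, {\it Automatica}, 44(3), 846-850; extended version, arXiv:1801.00258.

\item Jadbabaie, A., Lin, J., \& Morse, A. S. (2003). Coordination of groups of mobile autonomous agents using nearest neighbor rules, {\it IEEE Trans. Automatic Control}, 48(6), 988-1001.

\item Kobayashi, H., Hanafusa, H., \& Yoshikawa, T. (1978). Controllability under decentralized information structure, {\it IEEE Trans. Automatic Control}, 23(2), 182-188.

\item Lundelius, J., \& Lynch, N. (1984). An upper and lower bound for clock synchronization, {\it Information and Control}, 62, 190-204.

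\item Middleton, R. H., \& Braslavsky, J. H. (2010). String instability in classes of linear time invariant formation control with limited communication range, {\it IEEE Trans. Automatic Control}, 55(7), 1519-1530.

\item Mitra, A., Richards, J. A., Bagchi, S., \& Sundaram, S. (2022). Distributed state estimation over time-varying graphs: exploiting the age-of-information, {\it IEEE Trans. Automatic Control}, 67(12); arXiv:2001.07006.

\item Scardovi, L., \& Sepulchre, R. (2009). Synchronization in networks of identical linear systems, {\it Automatica}, 45(11), 2557-2562.

\item Seiler, P., Pant, A., \& Hedrick, K. (2004). Disturbance propagation in vehicle strings, {\it IEEE Trans. Automatic Control}, 49(10), 1835-1842.

\item Su, Y., \& Huang, J. (2012). Stability of a class of linear switching systems with applications to two consensus problems, {\it IEEE Trans. Automatic Control}, 57(6), 1420-1430.

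\item Sussmann, H. J., Sontag, E. D., \& Yang, Y. (1994). A general result on the stabilization of linear systems using bounded controls, {\it IEEE Trans. Automatic Control}, 39(12), 2411-2425.

\item Witsenhausen, H. S. (1968). A counterexample in stochastic optimum control, {\it SIAM J. Control}, 6(1), 131-147.
\end{description}
\end{document}
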